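\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm, totalheight=25cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Rm}{Rm}

\title{A covering proof of the collapsing theorem\\ for Riemannian 3-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Faessler proved that a closed 3-orbifold without bad 2-suborbifolds, which is sufficiently volume collapsed at its curvature scale and has local curvature control, carries a metric of nonnegative sectional curvature or decomposes into geometric pieces. We give a short proof of this theorem and of its version with boundary. The orbifold is covered by smoothed metric balls with random radii. Small volume forces their boundaries to be spherical or toric and allows us to avoid triple points. The decomposition is then obtained by cutting and pasting these boundaries.
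\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns Riemannian 3-orbifolds in which every point is the centre of a ball with a lower sectional curvature bound and small volume, both measured relative to its radius. This is the geometry of the thin part of a Ricci flow with surgery at large times. Faessler \cite{Fa} showed that a closed orbifold of this kind without bad 2-suborbifolds carries a metric with $\sec\ge0$ or satisfies Thurston's Geometrization Conjecture, provided that finitely many derivatives of the curvature are locally controlled. We give a new proof of this result (Theorem~\ref{thm:main}) and of its version with boundary (Theorem~\ref{thm:bdry}) under the same hypotheses. In particular, the orbifold may be non-orientable, it may have reflectors, and no bound on the orders of its local groups is assumed.

For orientable manifolds the theorem was stated by Perelman \cite[7.4]{Pe}. Proofs are due to Shioya and Yamaguchi \cite{SY}, Morgan and Tian \cite{MT}, Cao and Ge \cite{CG}, and Kleiner and Lott \cite{KLa}, who also treated orientable orbifolds \cite{KLb}. The recent formalization of geometrization \cite{Lean} follows \cite{KLa}. These proofs, like the one in \cite{Fa}, approximate the space locally by Alexandrov spaces of dimension $\le2$, determine the topology over each stratum, and fit the resulting local fibrations together. Bessi\`eres, Besson, Boileau, Maillot and Porti \cite{BBBMP} avoid fibrations by constructing a covering of dimension $\le2$ in the manner of Gromov \cite{Gr82}. They treat irreducible manifolds with nontrivial fundamental group, and conclude by means of simplicial volume and the hyperbolization of Haken manifolds.

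Our proof is closest to \cite{BBBMP}, but we control the \emph{boundaries} of the covering sets and read off the decomposition from them. The covering sets are sublevel sets of smoothed distance functions $f_i$, and small volume has two direct consequences for them. By the Gauss--Bonnet formula, the level surfaces have Euler characteristic $\chi\ge0$. By the area formula, each map $(f_i,f_j,f_k)$ has an image of small measure in $\R^3$, so three random level surfaces are unlikely to meet. We obtain a family of spherical and toric surfaces without triple points. After some compressions their double curves cut them into annular pieces, and these are the source of all the Seifert pieces. No collapsed limit spaces, strainers, fibration theorems or simplicial volume occur. The only limit taken is a noncollapsed one, which places each covering set inside a disc bundle over a soul.

Several ingredients are borrowed. Local models at the volume scale and a Lipschitz modification of this scale appear in \cite{BBBMP} and \cite{KLa}. Lemma~\ref{lem:crit} is Gromov's argument on critical points \cite{Gr81}. Petrunin \cite{Pet} applied the Gauss--Bonnet formula to level sets of smoothed distance functions in order to bound curvature integrals. Random radii together with the Lov\'asz Local Lemma are familiar from decompositions of doubling metric spaces \cite{GKL}. Theorem~\ref{thm:cover} is in the spirit of the theorem of Hempel and McMillan on 3-manifolds covered by three balls \cite{HM,GGH}. Lemma~\ref{lem:fill} is Waldhausen's argument \cite{Wa67}; orbifold versions are in \cite[sec.~2.4]{Fa} and the appendix of \cite{KLb}, and we include a proof.

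\medskip
Section~2 is topological and shows that a covering without triple points yields a geometric decomposition. Section~3 produces level surfaces with $\chi\ge0$ in a single collapsed ball. In section~4 we state the main theorem and prove it by constructing the covering. Section~5 contains the changes needed in the presence of boundary.

\section{Decompositions of 3-orbifolds from coverings}

\subsection{Terminology and standard facts}

Our conventions agree with \cite[sec.~2]{Fa}; see also \cite{BMP}. Orbifolds are smooth and effective, and reflectors do not count as boundary. An orbifold is \emph{discal}, \emph{spherical} or \emph{toric} if it is a finite isometric quotient of $D^n$, $S^n$ or a flat 2-torus. A \emph{spherical} or \emph{toric $I$-bundle} is a finite isometric quotient of $S^2\times[-1,1]$ or $T^2\times[-1,1]$. A \emph{solid toric} orbifold is a quotient of $D^2\times\R$ by a discrete cocompact group of isometries; up to diffeomorphism these are the finite isometric quotients of $D^2\times S^1$. A \emph{Seifert orbifold} is a 3-orbifold which fibres over a 2-orbifold with generic fibre a circle or a mirrored interval.

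\subsubsection{2-orbifolds}

A \emph{curve} in a 2-orbifold is a closed connected two-sided 1-suborbifold of its interior. It is \emph{essential} unless it bounds a discal suborbifold. We use the following consequences of the classification of 2-orbifolds.
\begin{itemize}
\item[(a)] A compact connected 2-orbifold with nonempty boundary has $\chi>0$ if and only if it is discal. If $\chi=0$, it is a finite isometric quotient of $S^1\times[-1,1]$, so it fibres with its boundary components as generic fibres.
\item[(b)] Two discal 2-orbifolds glued along their boundaries form a bad orbifold unless they are diffeomorphic.
\item[(c)] A good closed connected 2-orbifold with $\chi\ge0$ is spherical or toric. A closed connected 2-orbifold with $\chi<0$ has $\chi\le-\frac1{84}$.
\item[(d)] Spherical and discal 2-orbifolds contain no essential curves. An essential curve in a closed flat 2-orbifold is isotopic to a geodesic.
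\end{itemize}

\subsubsection{3-orbifolds}

\emph{Throughout section~2, all 3-orbifolds are compact, have only spherical or toric boundary components, and contain no bad 2-suborbifolds.}

A \emph{surface} in a 3-orbifold $W$ is a closed connected two-sided 2-suborbifold of its interior, and a \emph{disc} is a two-sided discal 2-suborbifold. A \emph{system} $\cF$ is a finite, possibly empty, disjoint union of spherical and toric surfaces. We write $W|\cF$ for the result of splitting $W$ along it. A \emph{compressing disc} for $\cF$ is a disc $D$ such that $D\cap\cF=\D D$ is essential in $\cF$. A toric surface is \emph{incompressible} if, taken by itself, it has no compressing disc. We call $W$ \emph{irreducible} if every spherical surface bounds a discal 3-suborbifold.

To \emph{puncture} $W$ is to remove the interiors of finitely many (possibly zero) disjoint discal 3-suborbifolds of its interior. The reverse operation is to \emph{cap} the spherical boundary components. It is well defined because diffeomorphisms of spherical 2-orbifolds are isotopic to isometries \cite[sec.~2.2]{DL}. A two-sided 2-suborbifold is transverse to the singular strata, so it can be pushed off the centre of a cap and then off the whole cap. Hence capping creates neither bad 2-suborbifolds nor compressing discs. \emph{Surgery} means splitting along a spherical system and capping.

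A \emph{graph orbifold} is one that splits along a toric system into pieces which are Seifert or fibre with toric fibres. An orbifold \emph{satisfies the Geometrization Conjecture} if surgery decomposes it into irreducible components, each of which splits along a system of incompressible toric surfaces into pieces whose interiors have complete geometric structures.

We take three facts from 3-dimensional topology.
\begin{itemize}
\item[(F1)] The interior of a connected Seifert orbifold has a complete geometric structure. The model can be taken contractible if the boundary is nonempty. See \cite[ch.~13]{Th} and \cite[sec.~2.4]{BMP}.
\item[(F2)] An orbifold whose interior has a complete structure modelled on $S^3$ or on a contractible Thurston geometry is irreducible. This follows from Alexander's theorem in the model space, because a finite isometry group of $S^3$ acts in the standard way on every smooth ball which it preserves \cite[sec.~2.4]{DL}. (Finite isometry groups of the contractible models are conjugate to linear groups.)
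\item[(F3)] Spherical and solid toric 3-orbifolds contain no incompressible toric surfaces, and a system of such surfaces splits a toric $I$-bundle into toric $I$-bundles. Indeed, by the Equivariant Loop Theorem \cite{MY} the surfaces lift to $\pi_1$-injective tori in a finite cover $S^3$, $D^2\times S^1$ or $T^2\times I$. Only the last case is possible, and there the tori are isotopic to levels \cite[sec.~3]{Wa68}. Finite group actions on $T^2\times I$ are conjugate to product actions \cite[Thm.~8.1]{MS}.
\end{itemize}

\subsection{Blocks and their fillings}

\begin{defn}[Blocks]
A \emph{basic block} is a connected 3-orbifold which is spherical, solid toric or a toric $I$-bundle. A \emph{block} is a basic block or a connected Seifert orbifold whose interior is modelled on a contractible geometry. A possibly disconnected 3-orbifold is \emph{elementary} (\emph{basic}) if some spherical system splits it into punctured blocks (punctured basic blocks). Such a system is called \emph{admissible}.
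\end{defn}

Blocks have geometric interiors and are irreducible by (F2). Being elementary or basic is unaffected by puncturing and capping. Discal 3-orbifolds and spherical $I$-bundles are punctured spherical orbifolds, as one sees from $O(3)\times O(1)\subset O(4)$. Splitting along one generic fibre therefore gives:
\begin{equation}\label{eq:s2}
\text{An orbifold which fibres over a closed 1-orbifold with spherical fibres is basic.}
\end{equation}
This covers the closed $S^2\times\R$-orbifolds. So by (F1) \emph{every Seifert orbifold is elementary}.

Let $T=\R^2/\Gamma$ be a closed flat 2-orbifold, $c\subset T$ an essential curve and $D$ a discal 2-orbifold with $\D D=c$. Once $c$ is made geodesic, it lifts to a family of parallel lines. The kernel of $\pi_1(c)\to\pi_1(D)$ is generated by a translation $\mu\in\Gamma$ along these lines, the \emph{meridian}, and $\langle\mu\rangle$ is normal in $\Gamma$. The action of $\Gamma/\langle\mu\rangle$ on the cylinder $\R^2/\langle\mu\rangle=\D D^2\times\R$ extends to $D^2\times\R$. The quotient $V_\mu$ is solid toric with boundary $T$, and it fibres over a closed 1-orbifold with generic fibre $D$. The complement of a regular neighbourhood of $T\cup D$ in $V_\mu$ consists of one or two discal orbifolds. Since capping is unique, every solid toric orbifold bounded by $T$ has the form $V_\mu$, whichever flat structure on $T$ is used.

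\begin{lem}[Dehn filling]\label{lem:fill}
Let $Q=P\cup_TV$ be obtained by gluing a solid toric orbifold $V$ to a boundary component $T$ of a block $P$, and assume that $Q$ has no bad 2-suborbifolds. Then $Q$ is elementary, and it is basic if $P$ is basic.
\end{lem}

\begin{proof}
Write $T=\R^2/\Gamma$ and $V=V_\mu$.

\emph{Case 1: $P$ is basic.} If $P=T\times I$, then $Q\cong V$. There are two other possibilities. If $P$ is solid toric, let $\mu'$ be its meridian and put $\Gamma^*=\Gamma$. If $P$ is an $I$-bundle with connected boundary, choose the flat structure so that $P=(\R^2\times[-1,1])/\Gamma^*$, where $\Gamma^*$ acts isometrically and contains $\Gamma$ with index two. Then put $\mu'=\gamma\mu\gamma^{-1}$ for some $\gamma\in\Gamma^*-\Gamma$. In both situations $\Gamma^*$ preserves the set $\{\pm\mu,\pm\mu'\}$.

Suppose that $\mu$ and $\mu'$ are linearly independent. They span a normal subgroup $\Lambda$ of finite index in $\Gamma^*$, and $Q$ is the quotient by $\Gamma^*/\Lambda$ of $D^2\times S^1\cup S^1\times D^2=S^3$. On the torus $\R^2/\Lambda=S^1\times S^1$ this group acts by translations composed with signed permutations of the coordinates. The action on the solid tori is obtained by coning off meridians, so it is the orthogonal extension. Thus $Q$ is spherical.

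If $\mu$ and $\mu'$ are parallel, projection along them fibres $Q$ over the closed 1-orbifold $\R/\Gamma^*$. The generic fibre is assembled from discal pieces and possibly a piece with $\chi=0$. It is therefore spherical, and \eqref{eq:s2} applies.

In the remaining cases $P$ has a Seifert fibration $p:P\to B$. Choose the flat structure on $T$ so that the fibres are parallel geodesics.

\emph{Case 2: $\mu$ is not parallel to the fibres.} The fibres in $T$ lift to the orbits on $\D D^2\times\R$ of a one-parameter group of screw motions. Its orbits in $D^2\times\R$ extend the Seifert fibration over $V$. So $Q$ is Seifert, hence elementary.

\emph{Case 3: $\mu$ is parallel to the fibres.} Then $V$ is a disc bundle over the component $\beta=p(T)$ of $\D B$, and its generic discs are bounded by fibres of $p$. There are disjoint two-sided arcs $\alpha\subset B$, running from $\beta$ to $\beta$ or to a reflector edge, which cut $B$ into discal orbifolds and collars of the components of $\D B-\beta$. To find them, triangulate $B$ compatibly with its strata, collapse all triangles starting from $\beta$, and take the arcs dual to those remaining edges which do not lie in $\D B$.

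Each $p^{-1}(\alpha)$ has $\chi=0$ and forms a spherical surface together with the discs of $V$ over $\alpha\cap\beta$. Split $Q$ along these surfaces. A resulting piece consists of $p^{-1}(B')$, for a piece $B'$ of $B$, and the part of $V$ over $B'\cap\beta$. Extending this disc bundle over the copies of the arcs $\alpha$ in $\D B'$ amounts to capping. So the piece is a punctured Dehn filling of $p^{-1}(B')$. Since $p^{-1}(B')$ is solid toric or a toric $I$-bundle, Case~1 applies.
\end{proof}

\subsection{Splitting and compressing}

Let $F$ be a spherical or toric surface and $D$ a disc with $D\cap F=\D D$. Let $U$ be a one-sided regular neighbourhood of $F\cup D$, that is, a collar $F\times[0,1]$ with the 2-handle $D\times[-1,1]$ attached. To \emph{compress} $F$ along $D$ is to replace it by $\D U-F$.

\begin{lem}\label{lem:U}
If $\D D$ is inessential in $F$, then $U$ is $F\times[0,1]$ with one puncture. If $\D D$ is essential, then $F$ is toric and $U$ is a punctured solid toric orbifold, so that $\D U-F$ is spherical.
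\end{lem}

\begin{proof}
If $\D D$ bounds a disc $E\subset F$, then $D\cong E$ by (b). So $U$ is the same as for a copy of $E$ pushed into a collar of $F$, where the claim is clear. The second statement follows from (d) and the description of $V_\mu$.
\end{proof}

\begin{lem}[Splitting]\label{lem:split}
Let $\cF$ be a system in $W$. If $W$ is elementary and $\cF$ is spherical, then $W|\cF$ is elementary. If $W$ is basic and the toric components of $\cF$ are incompressible, then $W|\cF$ is basic.
\end{lem}

\begin{proof}
An admissible system $\cS$ remains admissible when a disjoint spherical surface is added. Indeed, blocks are irreducible, so the new surface splits a punctured block into a punctured copy of that block and a punctured spherical orbifold.

It also remains admissible when a component $S$ is compressed along a disc $D$ with $D\cap\cS=\D D$. To see this, first add $\D U-S$ to $\cS$ and then delete $S$. The deletion glues $U$ to the piece on the other side of $S$, which by Lemma~\ref{lem:U} merely adds a puncture.

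Now choose an admissible $\cS$ transverse to $\cF$ with the fewest intersection curves. Suppose that it meets a component $F$ of $\cF$. Then some curve of $F\cap\cS$ is inessential in $F$. This is clear if $F$ is spherical. If $F$ is toric, it holds for a curve which is innermost on $\cS$, by incompressibility. An innermost disc $D\subset F$ satisfies $D\cap\cS=\D D$, and compressing $\cS$ along it removes an intersection curve. This contradiction shows that $\cS$ is disjoint from $\cF$. Add the spherical components of $\cF$ to $\cS$, and apply (F3) to the toric ones.
\end{proof}

Fix a connected 3-orbifold $O$ with empty or toric boundary. A \emph{domain} is a compact, possibly disconnected, 3-suborbifold $W\subset O$ whose topological frontier is a system. Interiors of domains are taken relative to $O$. Let $D$ be a disc meeting the frontier exactly in $\D D$. To \emph{compress} $W$ along $D$ is to cut it along $D$ if $D\subset W$, and to attach the 2-handle $D\times[-1,1]$ otherwise. The result is a domain by Lemma~\ref{lem:U}. A domain is \emph{small} if it lies in the interior of a basic domain.

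\begin{lem}[Compressing]\label{lem:compress}
Compressing a domain preserves each of the properties elementary, basic and small. In the last case the 2-handle is taken sufficiently thin.
\end{lem}

\begin{proof}
Let $W$ be elementary or basic, and let $U$ be as above. If $D\not\subset W$, the new domain is $W\cup U$. By Lemma~\ref{lem:U}, either a puncture is added, or one block is Dehn filled and punctured, and Lemma~\ref{lem:fill} applies. If $D\subset W$, the new domain is isotopic to $\overline{W-U}$. Let $\cS\subset\D U$ consist of the boundaries of the punctures in Lemma~\ref{lem:U}. In the essential case $\overline{W-U}$ is a union of components of $W|\cS$. In the inessential case it differs from $W|\cS$ by a puncture. So Lemma~\ref{lem:split} applies.

Now let $V$ be small, say $V\subset\Int W$ with $W$ basic. Only the case $D\cap V=\D D$ needs an argument. Make $D$ transverse to the frontier of $W$. If they meet, an innermost intersection curve bounds a disc in the interior of $D$, which is disjoint from $V$. Compress $W$ along this disc. The new domain is basic, still contains $V$ in its interior, and has fewer intersection curves with $D$. After finitely many steps $V\cup D\subset\Int W$.
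\end{proof}

\subsection{From coverings to geometric decompositions}

\begin{thm}\label{thm:cover}
Let $O$ be a compact connected 3-orbifold with empty or toric boundary and without bad 2-suborbifolds. Suppose that $O$ is covered by the interiors of finitely many small domains $V_i$ whose frontiers $\cF_i$ are pairwise transverse, and that no point lies on three of the $\cF_i$.

Then surgery decomposes $O$ into irreducible components, each of which splits along incompressible toric surfaces into blocks. In particular, these components are spherical or graph, and $O$ satisfies the Geometrization Conjecture.
\end{thm}

\begin{proof}
The components of the intersections $\cF_i\cap\cF_j$ are disjoint curves. We call them \emph{double curves}, and the pieces into which they split the $\cF_i$ \emph{faces}.

\emph{Step 1: Removing discal faces.} Suppose that $D\subset\cF_j$ is a discal face, with $\D D\subset\cF_i\cap\cF_j$. A point of $\D D$ lies in the interior of neither $V_i$ nor $V_j$, hence in the interior of a third domain $V_k$. As there are no triple points, $D$ is disjoint from $\cF_k$. It is connected, so $D\subset\Int V_k$.

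Compress $V_i$ along $D$. The change takes place inside $\Int V_k$, so the interiors of the domains still cover $O$. The new $V_i$ is small by Lemma~\ref{lem:compress}. The two new discs in $\cF_i$ are parallel to $D$ and miss all other frontiers. Thus the hypotheses are preserved and one double curve has disappeared. We may therefore assume that no face is discal.

\emph{Step 2: The Seifert pieces.} Let $F$ be a component of some $\cF_i$ which contains a double curve. By (a) its faces have $\chi\le0$, and their Euler characteristics add up to $\chi(F)\ge0$. So they all have $\chi=0$, and they fibre with the double curves as generic fibres.

A regular neighbourhood $N$ of $\bigcup_i\cF_i$ is assembled from products $c\times D^2$, one for each double curve $c$, and products $A\times I$, one for each face $A$. Hence each component of $N$ is Seifert, or is the product of a spherical or toric surface with an interval. So $N$ is an elementary domain. Each component of $Y=\overline{O-N}$ misses all the $\cF_i$. It thus lies in some $V_i$ and is small.

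\emph{Step 3: Making the frontier incompressible.} As long as $\cF=\D N$ has a compressing disc, compress $N$ and $Y$ along it. Each such move replaces a toric component of $\cF$ by spherical ones, so the process stops. By Lemma~\ref{lem:compress}, $N$ is still elementary and the components of $Y$ are still small.

Every toric component $T$ of $\cF$ is now incompressible in $O$. Otherwise, choose a compressing disc $D$ for $T$ whose interior meets $\cF$ transversally in the fewest curves. Since $\cF$ has no compressing disc, there is at least one such curve, and one which is innermost on $D$ is inessential in $\cF$. So one of the curves bounds a disc $E\subset\cF$ whose interior misses $D$. It also bounds a disc $E'\subset D$, and $E\cong E'$ by (b). Replacing $E'$ by a parallel copy of $E$ contradicts the choice of $D$.

\emph{Step 4: Conclusion.} A component $Y_0$ of $Y$ lies in the interior of a basic domain $W$, and it is one of the pieces obtained by splitting $W$ along the frontier of $Y_0$. By Step~3 and Lemma~\ref{lem:split}, $Y_0$ is basic. Hence $O|\cF$ is elementary. Perform surgery on $O$ along the spherical components of $\cF$ and an admissible system of $O|\cF$. The toric components of $\cF$ remain incompressible, and they split each resulting component $O'$ into blocks.

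Finally, $O'$ is irreducible by the usual argument. If a spherical surface $S$ meets the splitting surfaces, then an innermost disc $D\subset S$ has the same boundary as a disc $E$ in one of them. The surface $D\cup E$ bounds a discal suborbifold of a block, and an isotopy across it reduces the intersection. Eventually $S$ lies in a block, where it bounds a discal suborbifold.
\end{proof}

\section{Level surfaces in volume collapsed balls}

In this section $B(x,100r)$ is a relatively compact ball in the interior of a Riemannian 3-orbifold, and $\sec\ge-r^{-2}$ on it. We write $d=d(x,\cdot)$ and put
\[
\delta=5^{-30}.
\]
The comparison theorems of Toponogov and Bishop--Gromov hold for orbifolds in the same form as for manifolds \cite{BGP,Bo}. Tangent vectors and derivatives are taken in orbifold charts.

\subsection{Annuli without almost critical points}

Call $y\ne x$ \emph{almost critical} if for every unit vector $u$ at $y$ there is a minimizing geodesic from $y$ to $x$ whose initial unit vector $\xi$ satisfies $\langle u,\xi\rangle\ge-\frac15$.

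\begin{lem}\label{lem:crit}
For some $a\in[\delta r,\frac r{25}]$ the annulus $\{a\le d\le5a\}$ contains no almost critical point.
\end{lem}

\begin{proof}
Rescale so that $r=1$. Let $y$ be almost critical, and let $z$ be a point such that $b=d(y)$ and $c=d(z)$ satisfy $5b\le c\le\frac15$. Put $l=d(y,z)$, and let $\theta$ be the angle at $x$ between minimizing geodesics to $y$ and $z$. Hinge comparison at $y$ and at $x$ gives
\begin{align*}
\cosh c&\le\cosh b\cosh l+\tfrac15\sinh b\sinh l,\\
\cosh l&\le\cosh b\cosh c-\sinh b\sinh c\cos\theta .
\end{align*}
Insert the second inequality into the first and use $\sinh l\le\sinh(b+c)$. With $q=\tanh b/\tanh c\le\frac14$, we obtain
\[
\cos\theta\le q+\tfrac15(1+q)\le\tfrac12 .
\]
If the lemma failed for all of $a=5^{-2},5^{-4},\dots,5^{-30}$, we would thus find 15 directions at $x$ with mutual angles $\ge\frac\pi3$. Their lifts to $S^2$ would be the centres of 15 disjoint open caps of radius $\frac\pi6$. But the total area of these caps is $30\pi(1-\frac{\sqrt3}2)>4\pi$.
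\end{proof}

\subsection{The Euler characteristic of level surfaces}

\begin{prop}\label{prop:level}
Suppose that $\vol B(x,r)\le10^{-6}\delta^3r^3$. Then there are $a\in[\delta r,\frac r{25}]$ and a smooth function $f$ on $U=B(x,5a)$, with $|\nabla f|\le2$ and $|f-d|\le\frac a{10}$, such that every $t\in[2a,3a]$ is a regular value of $f$ and all components of $f^{-1}(t)$ have $\chi\ge0$.
\end{prop}

\begin{proof}
Take $a$ from Lemma~\ref{lem:crit} and rescale so that $a=1$. Then $\sec\ge-1$ on $U$ and $\vol U\le10^{-6}$. The function $d$ is 1-Lipschitz. Near the compact annulus $A=\{1\le d\le5\}$ it satisfies $\nabla^2d\le\frac32g$ in the barrier sense, by Hessian comparison. Near each point of $A$ it increases at a rate $>\frac15$ along a suitable unit vector field in a chart, by the first variation formula.

Let $f$ be the Riemannian convolution of Greene and Wu \cite{GW}. Thus $f(y)$ is the average of $d(\exp_yv)$ with respect to a smooth radial probability density concentrated near $v=0$. This construction commutes with isometries of charts, so it defines a smooth function on the orbifold ball $U$. Along a geodesic $\gamma$, the function $f$ is the average of the values of $d$ along the curves $\exp_{\gamma(t)}v(t)$, with $v(t)$ parallel, and these curves tend to $\gamma$ in $C^2$ as $v\to0$. For a sufficiently concentrated density we therefore have $|f-d|\le\frac1{10}$ and $|\nabla f|\le2$ on $U$, and
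\[
|\nabla f|\ge\tfrac1{10},\qquad H:=2g-\nabla^2f\ge0\qquad\text{on }A\cap U .
\]
In particular, the levels $\Sigma_t=f^{-1}(t)$ for $2\le t\le3$ are closed two-sided 2-suborbifolds, and the gradient flow shows that they are all diffeomorphic.

Choose a smooth function $\varphi:\R\to[0,1]$ which is supported in $[\frac32,4]$, equals 1 on $[2,3]$, and has $|\varphi'|\le3$. Since $\tr H=6-\Delta f$, integration by parts yields
\begin{equation}\label{eq:trace}
\int_{f^{-1}[2,3]}\tr H\le\int_U\varphi(f)\tr H=\int_U\bigl(6\varphi(f)+\varphi'(f)|\nabla f|^2\bigr)\le18\vol U .
\end{equation}
Let $H'$ be the restriction of $H$ to a tangent plane of $\Sigma_t$. As $H\ge0$, we have
\[
\det(2g-H')=4-2\tr H'+\det H'\ge-2\tr H .
\]
By the Gauss equation, the curvature $\kappa$ of $\Sigma_t$ therefore satisfies
\[
\kappa\ge-1+\frac{\det(2g-H')}{|\nabla f|^2}\ge-1-200\tr H .
\]
Suppose that one, and hence every, $\Sigma_t$ has a component with $\chi<0$. By (c) and the Gauss--Bonnet formula on this component, $\int_{\Sigma_t}(1+200\tr H)\ge\frac{2\pi}{84}$ for all $t\in[2,3]$. The coarea formula and \eqref{eq:trace} then give
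\[
\frac\pi{42}\le\int_{f^{-1}[2,3]}|\nabla f|\,(1+200\tr H)\le7202\vol U<\frac1{100},
\]
which is false.
\end{proof}

\section{The decomposition of locally volume collapsed 3-orbifolds}

\subsection{Definitions and statement of the main theorem}

Let $(O,g)$ be a compact connected Riemannian 3-orbifold whose sectional curvature is negative somewhere, and let $\omega_3$ be the volume of the euclidean unit ball. The following notions are those of \cite[sec.~4.1]{Fa}, where our $\rho$ is written $\rho_{-1}$.

\begin{defn}[Collapse and curvature control]
The \emph{curvature scale} $\rho(x)$ is the largest $t$ such that $\sec\ge-t^{-2}$ on $B(x,t)$. The orbifold is \emph{$(v_0,-1)$-collapsed} if $\vol B(x,\rho(x))<v_0\rho(x)^3$ for all $x$.

Let $s_0\in\mathbb N$ and $K:(0,\omega_3)\to(0,\infty)$. The orbifold has \emph{$(v_0,s_0,K)$-curvature control below the scale $\rho$} if, whenever $0<t\le\rho(x)$ and $\vol B(x,t)\ge vt^3$ with $v\in[v_0,\omega_3)$, we have
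\[
\|\nabla^k\Rm\|\le K(v)\,t^{-2-k}\quad\text{on }B(x,t)\quad\text{for }k=0,\dots,s_0 .
\]
\end{defn}

\begin{thm}\label{thm:main}
For every sufficiently large $s_0$ and every function $K:(0,\omega_3)\to(0,\infty)$ there is $v_0\in(0,\omega_3)$ with the following property. Let $(O,g)$ be closed, connected and $(v_0,-1)$-collapsed, with $(v_0,s_0,K)$-curvature control below the scale $\rho$ and without bad 2-suborbifolds.

Then $O$ admits a metric with $\sec\ge0$, or surgery decomposes $O$ into spherical and graph components and $O$ satisfies Thurston's Geometrization Conjecture.
\end{thm}

We first fix two universal constants. By volume comparison there is an integer $m$ such that, if $\sec\ge-1$ on a relatively compact ball $B(x,100)$ in a 3-orbifold, then at most $m$ disjoint balls of radius $\frac\delta8$ have their centres in $B(x,3)$. Put
\[
w=10^{-6}m^{-2}\delta^3 .
\]
For the rest of this section, $O$ satisfies the hypotheses of the theorem and admits no metric with $\sec\ge0$. We will construct a covering as in Theorem~\ref{thm:cover}.

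\subsection{Local models}

Call a ball $B(y,s)$ \emph{fat} if $0<s\le\rho(y)$ and $\vol B(y,s)\ge ws^3$. For a fat ball we have $ws^3\le\vol B(y,\rho(y))<v_0\rho(y)^3$, that is,
\begin{equation}\label{eq:fat}
\rho(y)>(w/v_0)^{1/3}s .
\end{equation}
We need the orbifold versions of two classical theorems.
\begin{itemize}
\item \emph{Compactness} \cite[sec.~4]{KLb}. Consider a sequence of complete pointed Riemannian 3-orbifolds. Suppose that the volumes of the unit balls at the base points are bounded below, and that for each $R$ the curvature and its first $s_0$ derivatives are uniformly bounded on the $R$-balls. Then a subsequence converges to a complete Riemannian 3-orbifold in the pointed $C^k$-topology, where $k$ is as large as we wish if $s_0$ is large.
\item \emph{The Soul Theorem} \cite[sec.~3]{KLb}. A complete noncompact orbifold with $\sec\ge0$ is diffeomorphic to the normal bundle of a closed totally geodesic suborbifold. A sufficiently large finite degree of differentiability of the metric is enough for this.
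\end{itemize}

\begin{lem}\label{lem:model}
If $s_0$ is sufficiently large and $v_0=v_0(s_0,K)$ is sufficiently small, then for every fat ball $B(y,s)$ the ball $B(y,12s)$ lies in the interior of a basic domain.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $B(y_n,s_n)\subset O_n$ with collapsing constants $v_n\to0$. Rescale so that $s_n=1$. By \eqref{eq:fat}, $\rho(y_n)\to\infty$. For fixed $R\ge1$ we have $\vol B(y_n,R)\ge(wR^{-3})R^3$. So for large $n$ the curvature control applies with $v=wR^{-3}$, and it bounds the curvature and its first $s_0$ derivatives on $B(y_n,R)$. A subsequence of $(O_n,y_n)$ therefore converges to a complete 3-orbifold $(X,y)$ with $\sec\ge0$. It is noncompact, since otherwise $O_n\cong X$ for large $n$.

By the Soul Theorem, $\overline B(y,13)$ lies in the interior of a suborbifold $W\subset X$ diffeomorphic to the normal disc bundle of a soul. For large $n$, $W$ embeds in $O_n$ with $B(y_n,12)$ in its interior. If the soul has dimension 0 or 1, then $W$ is discal or solid toric. If it has dimension 2, then it is nonnegatively curved and $\D W$ covers it. The components of $\D W$ then have $\chi\ge0$, and they are good because they embed in $O_n$. So $W$ is a spherical or toric $I$-bundle. In every case $W$ is basic, a contradiction.
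\end{proof}

\begin{rem}
The curvature control is used only in this lemma. As in \cite{Fa}, the metric with $\sec\ge0$ in Theorem~\ref{thm:main} arises as a limit and has high but finite regularity. A short Ricci flow makes it smooth, since in dimension three the flow preserves $\sec\ge0$.
\end{rem}

We fix $v_0\le w/210^3$ such that Lemma~\ref{lem:model} holds.

\subsection{A Lipschitz scale}

\begin{lem}\label{lem:scale}
There is a $\frac1{10}$-Lipschitz function $r:O\to(0,\infty)$ such that for all $x$:
\begin{itemize}
\item[(i)] $100\,r(x)\le\rho(x)$;
\item[(ii)] $\vol B(x,t)\le wt^3$ whenever $r(x)\le t\le\rho(x)$;
\item[(iii)] $B(x,r(x))$ lies in the interior of a basic domain.
\end{itemize}
\end{lem}

\begin{proof}
By compactness there is $\epsilon>0$, depending on $O$, such that $100\epsilon\le\inf\rho$ and every $\epsilon$-ball lies in the interior of a discal domain. Define
\[
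r(x)=\max\Bigl(\epsilon,\ \sup\bigl\{s-\tfrac1{10}d(x,y)\ :\ B(y,s)\text{ is fat}\bigr\}\Bigr).
\]
This function is finite and $\frac1{10}$-Lipschitz.

If $r(x)=\epsilon$, then (i) and (iii) hold by the choice of $\epsilon$. Otherwise there is a fat ball $B(y,s)$ with $s-\frac1{10}d(x,y)\ge\frac12r(x)$. Then $d(x,y)\le10s$ and $r(x)\le2s$. Hence $B(x,r(x))\subset B(y,12s)$, and Lemma~\ref{lem:model} gives (iii). Moreover, $B(x,100r(x))\subset B(y,210s)$, and $100r(x)\le210s\le\rho(y)$ by \eqref{eq:fat}. So on $B(x,100r(x))$ we have $\sec\ge-\rho(y)^{-2}\ge-(100r(x))^{-2}$, which is (i).

For $r(x)<t\le\rho(x)$ the ball $B(x,t)$ is not fat, by the definition of $r$. This gives (ii), the case $t=r(x)$ following by letting $t$ decrease to $r(x)$.
\end{proof}

The constant $\epsilon$ takes care of points with very large local group, which need not be the centre of any fat ball.

\subsection{Random radii and the proof of the main theorem}\label{sec:proof}

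\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a maximal family of points $x_i$ such that the balls $B(x_i,\frac\delta4r_i)$ are disjoint, where $r_i=r(x_i)$. The family is finite. For every $x$ there is an $i$ with
\[
d(x,x_i)<\tfrac\delta4\bigl(r(x)+r_i\bigr)\le\tfrac\delta4\bigl(2r_i+\tfrac1{10}d(x,x_i)\bigr),
\]
so the balls $B(x_i,\delta r_i)$ cover $O$. If $B(x_i,r_i)$ meets $B(x_j,r_j)$, then $\frac12r_i\le r_j\le2r_i$ by the Lipschitz property. By Lemma~\ref{lem:scale}(i) and the choice of $m$, this happens for at most $m$ indices $j$ when $i$ is given.

By Lemma~\ref{lem:scale}(i) and (ii), Proposition~\ref{prop:level} applies to each $B(x_i,r_i)$. It provides $a_i\ge\delta r_i$ and a function $f_i$ on $U_i=B(x_i,5a_i)\subset B(x_i,r_i)$. For any $t_i\in[2a_i,3a_i]$, the set
\[
V_i=\{y\in U_i: f_i(y)\le t_i\}
\]
is compact and contains $B(x_i,\delta r_i)$. Its frontier $\cF_i=f_i^{-1}(t_i)$ is a system by (c), because $O$ has no bad 2-suborbifolds. By Lemma~\ref{lem:scale}(iii), the $V_i$ are thus small domains whose interiors cover $O$.

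It remains to avoid triple points. Choose the $t_i\in[2a_i,3a_i]$ independently and uniformly at random. For each triple of distinct indices with $U_i\cap U_j\cap U_k\ne\emptyset$, let $E_{ijk}$ be the event that $\cF_i\cap\cF_j\cap\cF_k\ne\emptyset$. It occurs exactly when $(t_i,t_j,t_k)$ lies in the image of
\[
(f_i,f_j,f_k):U_i\cap U_j\cap U_k\longrightarrow\R^3 .
\]
This map has Jacobian at most 8. Suppose that $r_i$ is the smallest of the three radii. By the area formula the image has measure at most $8\vol U_i\le8wr_i^3$, while $a_ia_ja_k\ge\delta^3r_i^3$. Hence
\begin{equation}\label{eq:prob}
\mathbb P(E_{ijk})\le 8w\delta^{-3}.
\end{equation}

The Lov\'asz Local Lemma \cite{EL} says the following. If each of finitely many events has probability at most $p$ and is mutually independent of all but at most $n\ge1$ of the others, and if $4pn\le1$, then with positive probability none of them occurs. Each variable $t_i$ is involved in at most $m^2$ of our events, so we can take $n=3m^2$ and $p=8w\delta^{-3}$. Then $4pn=96\cdot10^{-6}$, so with positive probability there are no triple points.

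By Sard's theorem, applied in charts to the maps $(f_i,f_j)$, the $\cF_i$ are almost surely pairwise transverse. Some choice of the $t_i$ therefore satisfies all hypotheses of Theorem~\ref{thm:cover}, and that theorem completes the proof.
\end{proof}

\section{Orbifolds with almost cuspidal ends}

Following \cite[sec.~5]{Fa}, we say that a compact orbifold has \emph{$(v_0,s_0)$-almost cuspidal ends} if the 100-neighbourhood of each boundary component is $v_0$-close in the $C^{s_0}$-topology to the 100-neighbourhood of the boundary in a hyperbolic orbifold cusp of curvature $-\frac14$.

\begin{thm}\label{thm:bdry}
For every sufficiently large $s_0$ and every $K$ there is $v_0\in(0,\omega_3)$ with the following property. Let $(O,g)$ be compact and connected, with nonempty boundary and $(v_0,s_0)$-almost cuspidal ends. Suppose that it is $(v_0,-1)$-collapsed, has $(v_0,s_0,K)$-curvature control below the scale $\rho$, and has no bad 2-suborbifolds. Then surgery decomposes $O$ into spherical and graph components, and $O$ satisfies Thurston's Geometrization Conjecture.
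\end{thm}

\begin{proof}
For small $v_0$, the boundary is toric and has a collar $\D O\times[0,30]$ on which $g$ is $C^2$-close to $dz^2+e^{-z}g_0$, with $g_0$ flat. In particular, $\sec\le-\frac15$ there. The domain $V_0=\{z\le20\}$ is small, since $\{z\le21\}$ is a union of toric $I$-bundles. Let $\cF_0=\{z=20\}$ be its frontier, and put $O_0=O-\Int V_0$.

If $y\in O_0$ and $B(y,\rho(y))$ meets $V_0$, then $\rho(y)<3$. So for $y\in O_0$ the ball $B(y,\rho(y))$ is always relatively compact in $O-\D O$. We repeat section~4 using only balls centred in $O_0$. In the proof of Lemma~\ref{lem:model} the boundary recedes to infinity and does not affect the limit. That limit is noncompact because the $O_n$ are not closed. Lemma~\ref{lem:scale} gives a function $r$ on $O_0$, and section~\ref{sec:proof} gives random small domains $V_i$, $i\ge1$, whose interiors cover $O_0$. Together with $\Int V_0$ they cover $O$.

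We must also avoid the events $E_{0jk}$ that $\cF_0\cap\cF_j\cap\cF_k\ne\emptyset$. Only pairs with $\cF_0\cap U_j\cap U_k\ne\emptyset$ matter, and we may assume $r_j\le r_k$. Then $100r_j\le\rho(x_j)<3$. The set $(\cF_0\cap U_j)\times[20,20+r_j]$ lies in $B(x_j,3r_j)$, so Lemma~\ref{lem:scale}(ii) gives
\[
\tfrac12r_j\area(\cF_0\cap U_j)\le\vol B(x_j,3r_j)\le27wr_j^3 .
\]
The image of $\cF_0\cap U_j\cap U_k$ under $(f_j,f_k)$ thus has area at most $216wr_j^2$. Hence
\[
\mathbb P(E_{0jk})\le216w\delta^{-2}\le8w\delta^{-3},
\]
as in \eqref{eq:prob}. Each $t_i$ is still involved in at most $\binom m2+m\le m^2$ events, and almost surely every $\cF_j$ is transverse to $\cF_0$. The Local Lemma and Theorem~\ref{thm:cover} apply as before.
\end{proof}

\begin{thebibliography}{BBBMP10}

\bibitem[BBBMP10]{BBBMP}
L.~Bessi\`eres, G.~Besson, M.~Boileau, S.~Maillot, J.~Porti,
\emph{Collapsing irreducible 3-manifolds with nontrivial fundamental group},
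Invent.\ Math.\ 179, 435--460 (2010).

\bibitem[BMP03]{BMP}
M.~Boileau, S.~Maillot, J.~Porti,
\emph{Three-dimensional orbifolds and their geometric structures},
Panoramas et Synth\`eses 15, SMF 2003.

\bibitem[Bo93]{Bo}
J.~Borzellino,
\emph{Orbifolds of maximal diameter},
Indiana Univ.\ Math.\ J.\ 42, 37--53 (1993).

\bibitem[BGP92]{BGP}
Y.~Burago, M.~Gromov, G.~Perelman,
\emph{A.~D.~Alexandrov spaces with curvature bounded below},
Russian Math.\ Surveys 47, No.~2, 1--58 (1992).

\bibitem[CG11]{CG}
J.~Cao, J.~Ge,
\emph{A simple proof of Perelman's collapsing theorem for 3-manifolds},
J.\ Geom.\ Anal.\ 21, 807--869 (2011).

\bibitem[DL09]{DL}
J.~Dinkelbach, B.~Leeb,
\emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds},
Geom.\ Topol.\ 13, 1129--1173 (2009).

\bibitem[EL75]{EL}
P.~Erd\H os, L.~Lov\'asz,
\emph{Problems and results on 3-chromatic hypergraphs and some related questions},
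in \emph{Infinite and finite sets}, vol.~II, 609--627, North-Holland 1975.

\bibitem[Fa11]{Fa}
D.~Faessler,
\emph{On the topology of locally volume collapsed Riemannian 3-orbifolds},
arXiv:1101.3644 (2011).

\bibitem[GGH07]{GGH}
J.C.~G\'omez-Larra\~naga, F.~Gonz\'alez-Acu\~na, W.~Heil,
\emph{A note on Hempel--McMillan coverings of 3-manifolds},
Topology Appl.\ 154 (2007).

\bibitem[GW79]{GW}
R.E.~Greene, H.~Wu,
\emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) 12, 47--84 (1979).

\bibitem[Gr81]{Gr81}
M.~Gromov,
\emph{Curvature, diameter and Betti numbers},
Comment.\ Math.\ Helv.\ 56, 179--195 (1981).

\bibitem[Gr82]{Gr82}
M.~Gromov,
\emph{Volume and bounded cohomology},
Publ.\ Math.\ IH\'ES 56, 5--99 (1982).

\bibitem[GKL03]{GKL}
A.~Gupta, R.~Krauthgamer, J.R.~Lee,
\emph{Bounded geometries, fractals, and low-distortion embeddings},
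Proc.\ 44th IEEE Symposium on Foundations of Computer Science, 534--543 (2003).

\bibitem[HM69]{HM}
J.~Hempel, D.R.~McMillan,
\emph{Covering three-manifolds with open cells},
Fund.\ Math.\ 64, 99--104 (1969).

\bibitem[KL14a]{KLa}
B.~Kleiner, J.~Lott,
\emph{Locally collapsed 3-manifolds},
Ast\'erisque 365, 7--99 (2014).

\bibitem[KL14b]{KLb}
B.~Kleiner, J.~Lott,
\emph{Geometrization of three-dimensional orbifolds via Ricci flow},
Ast\'erisque 365, 101--177 (2014).

\bibitem[LQ+26]{Lean}
Y.~Liao, Z.~Qin, et al.,
\emph{A Lean formalization of the Hamilton--Perelman proof of Thurston's Geometrization Conjecture},
arXiv:2610.13897 (2026).

\bibitem[MS86]{MS}
W.H.~Meeks, P.~Scott,
\emph{Finite group actions on 3-manifolds},
Invent.\ Math.\ 86, 287--346 (1986).

\bibitem[MY81]{MY}
W.H.~Meeks, S.T.~Yau,
\emph{The equivariant Dehn's lemma and loop theorem},
Comment.\ Math.\ Helv.\ 56, 225--239 (1981).

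\bibitem[MT08]{MT}
J.~Morgan, G.~Tian,
\emph{Completion of the proof of the Geometrization Conjecture},
arXiv:0809.4040 (2008).

\bibitem[Pe03]{Pe}
G.~Perelman,
\emph{Ricci flow with surgery on three-manifolds},
arXiv:math/0303109 (2003).

\bibitem[Pet09]{Pet}
A.~Petrunin,
\emph{An upper bound for the curvature integral},
St.\ Petersburg Math.\ J.\ 20, 255--265 (2009).

\bibitem[SY05]{SY}
T.~Shioya, T.~Yamaguchi,
\emph{Volume collapsed three-manifolds with a lower curvature bound},
Math.\ Ann.\ 333, 131--155 (2005).

\bibitem[Th80]{Th}
W.~Thurston,
\emph{The geometry and topology of three-manifolds},
Princeton lecture notes, 1978--1981.

\bibitem[Wa67]{Wa67}
F.~Waldhausen,
\emph{Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I, II},
Invent.\ Math.\ 3, 308--333; 4, 87--117 (1967).

\bibitem[Wa68]{Wa68}
F.~Waldhausen,
\emph{On irreducible 3-manifolds which are sufficiently large},
Ann.\ of Math.\ 87, 56--88 (1968).

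\end{thebibliography}
\end{document}
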